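\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xo}{\vec{X}}
\newcommand{\yo}{\vec{Y}}
\newcommand{\bo}{\vec{B}}
\newcommand{\bx}{\vec{\mathcal{X}}}
\newcommand{\eps}{\varepsilon}

\title{\bf Compatibility theorems on invertible operators for arbitrary interpolation functors of type $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 46B70, Secondary 47A10, 47B10.}
\footnotetext{\emph{Key words and phrases}: functor of type $\theta$, real method, uniqueness of inverses, Shneiberg's theorem, $2$-summing operators.}

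\begin{abstract}
\noindent
We prove that an operator between Banach couples which is invertible for an arbitrary interpolation functor of type $\theta$ is invertible, with a compatible inverse, for the real method with all parameters near $\theta$. If $M$ is the condition number, the neighbourhood has radius of order $(M^2\log M)^{-1}$, and of order $M^{-2}$ for functors of exponent $\theta$. Both orders are best possible. It follows that, for every family of functors of type $\theta$, the inverses along an interval of invertibility agree on the whole intersection of the interpolated spaces. The stability, reiteration, $(\Delta)$- and rotation invariance conditions of Asekritova--Kruglyak--Masty{\l}o are not needed for this. We also deduce that the real method gives the smallest spectrum among all functors of type $\theta$.
\end{abstract}

\section{Introduction}

An operator $T\colon \xo\to\yo$ between Banach couples $\xo=(X_0,X_1)$ and $\yo=(Y_0,Y_1)$ acts from $F(\xo)$ to $F(\yo)$ for every interpolation functor $F$. If it is invertible for two functors, the equation $Tx=y$ may still have different solutions in the two spaces. Compatibility theorems give conditions which exclude this. They are used to obtain regularity of solutions of boundary value problems (see \cite{KMM,AKM2}).

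Our terminology follows \cite{BL}. In particular, $\xo_{\theta,q}$ denotes the real interpolation space. A functor $F$ is of \emph{type} $\theta\in(0,1)$ if
\[
\bo_{\theta,1}\hookrightarrow F(\bo)\hookrightarrow\bo_{\theta,\infty}
\]
for every Banach couple $\bo$. For a family $\{F_\theta\}$ of functors, $T_\theta$ stands for $T\colon F_\theta(\xo)\to F_\theta(\yo)$.

Shneiberg \cite{Sh} showed that invertibility of $T_\theta$ is an open condition on the complex scale. For the real scale see Zafran \cite{Za}, and for orbital methods see Krugljak--Milman \cite{KM} and Masty{\l}o \cite{Ma}. Albrecht and M\"uller \cite{AM} established Ransford's local uniqueness property \cite{Ra}: on the complex scale, neighbouring inverses coincide on the intersection of the couple.

The work closest to ours is that of Asekritova, Kruglyak and Masty{\l}o \cite{AKM} (see also \cite{AKM2}). They call a family \emph{stable} if invertibility of $T_\theta$ always persists near $\theta$, with inverses that are uniformly bounded and coincide on $Y_0\cap Y_1$. They prove that the methods of Cwikel--Kalton--Milman--Rochberg \cite{CKMR} are stable when the underlying pseudolattices are invariant under both translations and rotations \cite[Theorem 3.2]{AKM}. Their global result \cite[Theorem 4.7]{AKM} is the following.

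\medskip\noindent
\emph{Let $\{F_\theta\}$ be stable, satisfy the reiteration formula $F_\lambda(F_{\theta_0},F_{\theta_1})=F_{(1-\lambda)\theta_0+\lambda\theta_1}$, and satisfy the global $(\Delta)$-condition. Then any two inverses $T_{\theta_0}^{-1}$, $T_{\theta_1}^{-1}$ from one interval of invertibility coincide on $F_{\theta_0}(\yo)\cap F_{\theta_1}(\yo)$.}
\medskip

The $(\Delta)$-condition compares $\bigcap_{\theta_0<\theta<\theta_1}F_\theta$ with $F_{\theta_0}\cap F_{\theta_1}$ and with the intersection of their Gagliardo completions. Thus each of the three hypotheses ties the members of the family to one another.

The purpose of this paper is to show that for functors of type $\theta$ no such ties, and no analytic structure, are required. Our first main result concerns a single functor (Theorem \ref{local}).

\medskip\noindent
\emph{Let $F$ be any functor of type $\theta$, let $\|T\|_{\xo\to\yo}\le1$, and let $T\colon F(\xo)\to F(\yo)$ have an inverse of norm at most $M$, where $M\ge2$. Put}
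\[
\eps=\frac{c}{M^2\log M},\qquad\text{\emph{or}}\quad \eps=\frac{c}{M^2}\quad\text{\emph{if $F$ is of exponent $\theta$}}.
\]
\emph{Then $T$ is injective on $\xo_{\theta-\eps,\infty}+\xo_{\theta+\eps,\infty}$, and $T\colon\xo_{\eta,q}\to\yo_{\eta,q}$ is invertible whenever $|\eta-\theta|\le\eps$ and $1\le q\le\infty$.}
\medskip

Here $c>0$ depends only on $\theta$ and on the embedding and interpolation constants of $F$. For pseudolattice methods the neighbourhood in \cite{AKM} has radius of order $M^{-1}$. For general functors this order is false: in Section 5 we show that neither of the two orders above can be improved. Our second main result is global (Theorem \ref{global}).

\medskip\noindent
\emph{Let $I\subset(0,1)$ be an interval and, for each $\theta\in I$, let $F_\theta$ be any functor of type $\theta$ for which $T_\theta$ is invertible. Then $T_{\theta_0}^{-1}$ and $T_{\theta_1}^{-1}$ coincide on $F_{\theta_0}(\yo)\cap F_{\theta_1}(\yo)$ for all $\theta_0,\theta_1\in I$.}
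\medskip

So type $\theta$ takes the place of all three hypotheses above. We make no claim about families which are not of type $\theta$. The real, complex and $\pm$ methods are of this type, as is every method generated by translation invariant pseudolattices. Consequently \cite[Theorem 3.2]{AKM} holds without rotation invariance, and with agreement on the whole intersection in place of $Y_0\cap Y_1$. We also obtain $\sigma(T,\xo_{\theta,q})\subset\sigma(T,F(\xo))$ for every $F$ of type $\theta$. In \cite{AKM} this inclusion is obtained for the complex method, and for pseudolattice methods under the invariance, reiteration and $(\Delta)$-conditions.

The proofs rest on an inequality valid for every operator between couples (Proposition \ref{key}). Several of the tools are classical. The duality in Lemma \ref{factor} is the one behind coherently nuclear operators in the method of orbits \cite{Ov,Ja}, and it is combined with the usual factorization of a nuclear operator through Hilbert space \cite{Pi}. Lemma \ref{hilbert} uses the quadratic $K$-functional from the theory of Hilbert couples (see \cite{Am}). The functors of Section 5 are Aronszajn--Gagliardo orbits \cite{AG}. The loss of invertibility on the real scale caused by a finite-dimensional defect was studied in \cite{IK,AK}.

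\section{Notation and preliminary results}

Scalars may be real or complex, except in Corollaries \ref{pseudo} and \ref{spectrum} and in Section 5, where they are complex. The index $j$ always runs over $\{0,1\}$. For a couple $\xo$ we write $\|\cdot\|_j$ for the norm of $X_j$, $\Delta(\xo)=X_0\cap X_1$, $\Sigma(\xo)=X_0+X_1$, and
\[
K(t,x)=\inf_{x=x_0+x_1}\big(\|x_0\|_0+t\|x_1\|_1\big),\qquad J(t,x)=\max\{\|x\|_0,t\|x\|_1\}.
\]
We put $\|x\|_\Sigma=K(1,x)$, and $\|x\|_{\eta,q}$ is the norm of $t^{-\eta}K(t,x)$ in $L^q(dt/t)$. For $U\colon\xo\to\yo$ we put $\|U\|_j=\|U\|_{X_j\to Y_j}$ and $\|U\|_{\xo\to\yo}=\max_j\|U\|_j$.

We use two facts from \cite[Chapter 3]{BL}. First, for any $a>1$, the space $\xo_{\eta,1}$ consists of the sums $\sum_{n\in\mathbb Z}u_n$ with $\sum_n a^{-n\eta}J(a^n,u_n)<\infty$, and $\Delta(\xo)$ is dense in it. Second, if $F_j$ is of type $\theta_j$ and $\theta_0<\theta_1$, then
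\begin{equation}\label{reit}
(F_0(\xo),F_1(\xo))_{\lambda,q}=\xo_{(1-\lambda)\theta_0+\lambda\theta_1,q},\qquad 0<\lambda<1,\ 1\le q\le\infty .
\end{equation}
In particular, $\xo_{\eta,\infty}\subset\xo_{\theta_0,1}+\xo_{\theta_1,1}$ for $\theta_0<\eta<\theta_1$.

In this section and the next we fix couples $\xo$, $\yo$ and a functor $F$ of type $\theta$. We set
\[
X=F(\xo),\quad Y=F(\yo),\quad d=\min\{\theta,1-\theta\},\quad \omega(s,x)=e^{-\theta s}K(e^s,x).
\]
By the definition of type $\theta$ and the closed graph theorem, there is $D\ge1$ such that, for all $t>0$, $x\in X$, $y\in\Delta(\yo)$ and $U\colon\xo\to\yo$,
\begin{gather}
t^{-\theta}K(t,x)\le D\|x\|_X,\qquad \|y\|_Y\le Dt^{-\theta}J(t,y),\label{type}\\
\|U\|_{X\to Y}\le D\|U\|_{\xo\to\yo}.\label{int}
\end{gather}
If $F$ is of exponent $\theta$, then $D$ can be chosen so that also
\begin{equation}\label{exp}
\|U\|_{X\to Y}\le D\|U\|_0^{1-\theta}\|U\|_1^\theta .
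\end{equation}

To \emph{rescale} a couple by $p\in\mathbb R$ is to multiply its $j$-th norm by $e^{p(j-\theta)}$. This replaces $\omega(s,x)$ by $\omega(s+p,x)$. We keep the norms of $X$ and $Y$ unchanged. Rescaling both couples by $p$ preserves \eqref{type}--\eqref{exp} and the norms $\|U\|_j$. Rescaling $\xo$ alone preserves \eqref{exp}, which implies \eqref{int}.

For $x\in\Sigma(\xo)$ and $s\in\mathbb R$ choose $x=x_0(s)+x_1(s)$ with $\|x_0(s)\|_0+e^s\|x_1(s)\|_1\le2K(e^s,x)$. For real $n>0$ define the truncation
\[
x^{(n)}=x_0(n)-x_0(-n)=x_1(-n)-x_1(n)\in\Delta(\xo).
\]

\begin{lemma}\label{trunc}
We have $K(t,x-x^{(n)})\le5K(t,x)$ for all $t>0$, and
\[
\|x-x^{(n)}\|_\Sigma\le2e^{-dn}\big(\omega(-n,x)+\omega(n,x)\big).
\]
\end{lemma}

\begin{proof}
Since $x-x^{(n)}=x_0(-n)+x_1(n)$,
\[
K(t,x-x^{(n)})\le2K(e^{-n},x)+2te^{-n}K(e^n,x).
\]
This gives the second estimate, and the first one for $e^{-n}\le t\le e^n$. For $t\ge e^n$ use $\|x^{(n)}\|_0\le4K(t,x)$, and for $t\le e^{-n}$ use $t\|x^{(n)}\|_1\le4K(t,x)$.
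\end{proof}

The weak $\ell_2$-norm of a finite family $\{u_n\}$ in a Banach space $B$ is
\[
w(\{u_n\};B)=\sup_{\|g\|_{B^*}\le1}\Big(\sum_n|g(u_n)|^2\Big)^{1/2}.
\]
It lies between $\max_n\|u_n\|$ and $(\sum_n\|u_n\|^2)^{1/2}$, and contractions do not increase it. In a Hilbert space its square is the norm of the Gram matrix.

\begin{lemma}\label{factor}
Let $x\in X$ and $f\in Y^*$ have norm at most $1$, and let $E\subset\Delta(\yo)$ be a finite-dimensional subspace. There are finite-dimensional Hilbert spaces $H_j$, operators $A_j\colon Y_j\to H_j$ and contractions $B_j\colon H_j\to X_j$ such that
\[
f(y)x=B_0A_0y+B_1A_1y,\qquad y\in E,
\]
and $\sum_n\|A_jy_n\|^2\le4D^2w(\{y_n\};Y_j)^2$ for every finite family $\{y_n\}\subset Y_j$.
\end{lemma}

\begin{proof}
Every linear map $P\colon E\to\Sigma(\xo)$ is a finite sum $Py=\sum_{j,i}g_{ji}(y)u_{ji}$ with $g_{ji}\in Y_j^*$ and $u_{ji}\in X_j$. Let $\nu(P)$ be the infimum of $\sum_{j,i}\|g_{ji}\|\,\|u_{ji}\|_j$ over such representations. This is a seminorm.

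Put $P_0y=f(y)x$. By the Hahn--Banach theorem there is a linear functional $\ell$ with $|\ell|\le\nu$ and $\ell(P_0)=\nu(P_0)$. As $\dim E<\infty$, there is a linear map $U\colon\Sigma(\xo)\to E$ with $\ell(g\otimes u)=g(Uu)$ for all $g\in E^*$ and $u\in\Sigma(\xo)$. The inequality $|\ell|\le\nu$ gives $\|U\|_j\le1$. Hence $\nu(P_0)=f(Ux)\le D$ by \eqref{int}.

Therefore $P_0y=\sum_{j,i}\lambda_{ji}g_{ji}(y)u_{ji}$, where $\|g_{ji}\|\le1$, $\|u_{ji}\|_j\le1$, $\lambda_{ji}\ge0$ and $\sum\lambda_{ji}\le2D$. Define
\[
A_jy=\big\{(2D\lambda_{ji})^{1/2}g_{ji}(y)\big\}_i,\qquad B_j\{h_i\}=\sum_i\Big(\frac{\lambda_{ji}}{2D}\Big)^{1/2}h_iu_{ji}.
\]
The Cauchy--Schwarz inequality gives $\|B_j\|\le1$. The last assertion follows from $\sum_n\|A_jy_n\|^2=2D\sum_i\lambda_{ji}\sum_n|g_{ji}(y_n)|^2$.
\end{proof}

The next lemma turns bounds on individual vectors into a bound on the whole family, with a loss independent of its size.

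\begin{lemma}\label{hilbert}
Let $H_j$ be finite-dimensional Hilbert spaces, $\mathcal A\subset H_0\times H_1$ an affine subspace and $G\subset\mathbb Z$ a finite set. Suppose that for every $n\in G$ some $(h_0,h_1)\in\mathcal A$ satisfies $\sum_je^{2n(j-\theta)}\|h_j\|^2\le\tau^2$. Then there are $(h_0^n,h_1^n)\in\mathcal A$, $n\in G$, with
\[
w\big(\{e^{n(j-\theta)}h_j^n\}_{n\in G};H_j\big)\le\Gamma\tau,\qquad\text{where }\Gamma=(3/d)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h^n$ minimize $\|h_0\|^2+e^{2n}\|h_1\|^2$ on $\mathcal A$, and let $Q_n\le\tau^2e^{2n\theta}$ be the minimum. For $m<n$ in $G$ put $p_j=\langle h_j^m,h_j^n\rangle$. Each of $h^m$ and $h^n$ is orthogonal to $h^m-h^n$ in its own inner product, so
\[
p_0+e^{2m}p_1=Q_m,\qquad p_0+e^{2n}p_1=Q_n .
\]
Since $Q_m\le Q_n\le e^{2(n-m)}Q_m$, solving this system gives $p_0,p_1\ge0$. Hence $p_0\le Q_m$ and $p_1\le e^{-2n}Q_n$. It follows that
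\[
0\le e^{(m+n)(j-\theta)}p_j\le\tau^2e^{-d(n-m)}.
\]
The diagonal entries of the two Gram matrices are at most $\tau^2$. By Schur's test their norms are at most $\tau^2\sum_{i\in\mathbb Z}e^{-d|i|}\le3\tau^2/d$.
\end{proof}

\section{The local uniqueness of inverses}

The main result of this section covers isomorphic embeddings as well as invertible operators.

\begin{theorem}\label{local}
There is $c=c(\theta,D)>0$ with the following property. Let $\|T\|_{\xo\to\yo}\le1$, $M\ge2$, and
\begin{equation}\label{below}
\|x\|_X\le M\|Tx\|_Y,\qquad x\in X .
\end{equation}
Put $\eps=c(M^2\log M)^{-1}$, or $\eps=cM^{-2}$ if \eqref{exp} holds. Then{\rm:}
\begin{itemize}
\item[{\rm(i)}] $T$ is injective on $\xo_{\theta-\eps,\infty}+\xo_{\theta+\eps,\infty}$.
\item[{\rm(ii)}] For $|\eta-\theta|\le\eps$ and $1\le q\le\infty$, the operator $T\colon\xo_{\eta,q}\to\yo_{\eta,q}$ is bounded below, by a constant depending only on $\theta$, $D$ and $M$.
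\item[{\rm(iii)}] If $T(X)=Y$, then all the operators in {\rm(ii)} are invertible.
\item[{\rm(iv)}] If $x_i\in\xo_{\theta,\infty}$, $\sup_i\|Tx_i\|_{\theta,\infty}<\infty$ and $\|Tx_i\|_\Sigma\to0$, then $\|x_i\|_\Sigma\to0$.
\end{itemize}
\end{theorem}

The proof requires two auxiliary results. The first makes no assumption of invertibility.

\begin{proposition}\label{key}
There is $C=C(\theta,D)\ge1$ with the following property. Let $0<\gamma\le1/2$ and put $L=C\gamma^{-2}\log(1/\gamma)$, or $L=C\gamma^{-2}$ if \eqref{exp} holds. Let $\|T\|_{\xo\to\yo}\le1$, $f\in Y^*$, and suppose that $|f(Tu)|\le\beta\|u\|_\Sigma$ for all $u\in\Delta(\xo)$. Then
\begin{equation}\label{keyineq}
|f(Tx)|\le\gamma\|f\|_{Y^*}\|x\|_X+e^L\beta\|Tx\|_\Sigma,\qquad x\in\Delta(\xo).
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the least even integer not smaller than $C_1\gamma^{-2}\log(1/\gamma)$, or than $C_1\gamma^{-2}$ if \eqref{exp} holds. The large constant $C_1=C_1(\theta,D)$ is fixed below. Put
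\[
\sigma_0=\frac{\gamma}{16D},\quad\sigma_1=2D\sqrt N,\quad\kappa=\frac{\gamma}{32D\sqrt N},\quad r=\frac{2^{13}\Gamma^2D^2}{\gamma^2}.
\]
It suffices to prove \eqref{keyineq} with $L=N+\log(D/\kappa^2)$, which has the required order, and with $\|f\|_{Y^*}=\|x\|_X=1$.

Suppose that \eqref{keyineq} fails, and write $\alpha=\|Tx\|_\Sigma$. Since $|f(Tx)|\le D$ and $|f(Tx)|\le\beta D$, we have
\[
0<\alpha\beta<De^{-L}=\kappa^2e^{-N},\qquad\beta>\gamma/D>\kappa .
\]
Hence there is a set $W$ of $N$ consecutive negative integers such that
\begin{equation}\label{window}
\alpha/\kappa\le e^{n\theta}\le\kappa/\beta,\qquad n\in W.
\end{equation}
Write $Tx=b_0+b_1$ with $\|b_0\|_0+\|b_1\|_1\le2\alpha$. As $Tx\in\Delta(\yo)$, both $b_j$ lie in $\Delta(\yo)$, and $|f(b_j)|>\gamma/2$ for some $j$. The hypotheses and constants are unchanged if we interchange the indices $0$, $1$ and replace $\theta$ by $1-\theta$. Doing this, if necessary, before choosing $W$, we may assume that $|f(b_0)|>\gamma/2$.

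Call a set $G\subset W$ \emph{$\sigma$-admissible} if there are decompositions $x=x_0^n+x_1^n$, $n\in G$, with $x_j^n\in X_j$ and
\[
w\big(\{e^{n(j-\theta)}x_j^n\}_{n\in G};X_j\big)\le\sigma,\qquad j=0,1 .
\]
This property passes to subsets of $G$ and to larger $\sigma$. A disjoint union of two $\sigma$-admissible sets is $2\sigma$-admissible. By \eqref{type}, the decompositions $x=x_0(n)+x_1(n)$ show that $W$ is $\sigma_1$-admissible.

Let $G$ be $\sigma$-admissible, where $\sigma_0\le\sigma\le\sigma_1$. All the $x_j^n$ lie in $\Delta(\xo)$, because $x$ does. Put
\[
y_n=b_0-Tx_0^n=Tx_1^n-b_1\in\Delta(\yo),\qquad n\in G.
\]
By \eqref{window} and $n<0$,
\[
|f(Tx_0^n)|\le\beta\sigma e^{n\theta}\le\kappa\sigma_1<\gamma/4,\qquad e^{n(j-\theta)}\|b_j\|_j\le2\kappa=\sigma_0/\sqrt N .
\]
Therefore
\begin{equation}\label{yn}
|f(y_n)|\ge\gamma/4,\qquad w\big(\{e^{n(j-\theta)}y_n\}_{n\in G};Y_j\big)\le2\sigma .
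\end{equation}

\emph{Claim 1. No nonempty set is $\sigma_0$-admissible.}

Otherwise \eqref{yn} and \eqref{type} would give $\gamma/4\le\|y_n\|_Y\le2D\sigma_0=\gamma/8$.

\emph{Claim 2. Let $G$ be $\sigma$-admissible, $\sigma_0\le\sigma\le\sigma_1$. Let $p=0$, or let $p$ be any integer if \eqref{exp} holds. Then $(G+p)\cap W$ becomes $\sigma/4$-admissible after the removal of at most $r$ points.}

Apply Lemma \ref{factor} to $E=\operatorname{span}\{y_n\}$, with $\xo$ rescaled by $p$. That lemma uses only \eqref{int}, which is still valid. In the original norms, $\|B_j\|\le e^{-p(j-\theta)}$. The affine space
\[
\mathcal A=\{(h_0,h_1);\ B_0h_0+B_1h_1=x\}
\]
contains the points $(A_0y_n,A_1y_n)/f(y_n)$. Put
\[
\tau_n^2=|f(y_n)|^{-2}\sum_je^{2n(j-\theta)}\|A_jy_n\|^2 .
\]
By \eqref{yn} and Lemma \ref{factor},
\[
\sum_{n\in G}\tau_n^2\le\frac{16}{\gamma^2}\cdot2\cdot4D^2\cdot4\sigma^2=r\Big(\frac{\sigma}{4\Gamma}\Big)^2 .
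\]
Thus $G'=\{n\in G;\ \tau_n\le\sigma/(4\Gamma)\}$ omits at most $r$ points of $G$. Let $h^n\in\mathcal A$, $n\in G'$, be given by Lemma \ref{hilbert}. Then $x=B_0h_0^n+B_1h_1^n$ and
\[
w\big(\{e^{(n+p)(j-\theta)}B_jh_j^n\}_{n\in G'};X_j\big)\le\sigma/4 .
\]
So $(G'+p)\cap W$ is $\sigma/4$-admissible, and Claim 2 follows.

Consider first the general case. Let $k$ be the least integer with $4^{-k}\sigma_1\le\sigma_0$. Starting from $W$ and using Claim 2 with $p=0$ exactly $k$ times, we obtain a $\sigma_0$-admissible set with at least $N-kr$ points. By Claim 1,
\[
N\le kr\le2^{13}\Gamma^2D^2\gamma^{-2}\big(1+\log_4(32D^2\sqrt N/\gamma)\big).
\]
If $C_1$ is large enough, this is false for every $\gamma\in(0,1/2]$.

Now let \eqref{exp} hold, and take $C_1$ so large that $N\ge16r$. Let $G$ be a $\sigma$-admissible set with $N/2$ points, $\sigma_0\le\sigma\le\sigma_1$. There are $N^2/4$ pairs in $G\times(W\setminus G)$, and their differences take fewer than $2N$ values. So for some $p$ the set $(G+p)\cap(W\setminus G)$ has at least $N/8\ge2r$ points. By Claim 2 it contains a $\sigma/4$-admissible set with at least $r$ points, while $G$ contains one with at least $N/2-r$ points. Their union contains a $\sigma/2$-admissible set with $N/2$ points. Starting from $\sigma=\sigma_1$ and repeating this step, we contradict Claim 1.
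\end{proof}

\begin{lemma}\label{three}
Let $T$ be as in Theorem {\rm\ref{local}}, let $L$ correspond to $\gamma=1/(2M)$ in Proposition {\rm\ref{key}}, and put $\eps=d/(24L)$. There are $n>0$ and $C'>0$, depending only on $\theta$, $D$ and $M$, such that for all $x\in\Sigma(\xo)$ and $s\in\mathbb R$,
\begin{equation}\label{threeineq}
\omega(s,x)\le\tfrac14e^{-4\eps n}\big(\omega(s-n,x)+\omega(s+n,x)\big)+C'\omega(s,Tx).
\end{equation}
\end{lemma}

\begin{proof}
We first show by induction on $k\ge0$ that
\begin{equation}\label{ind}
\|u\|_\Sigma\le2^{-k}DM\|Tu\|_Y+e^{2kL}\|Tu\|_\Sigma,\qquad u\in\Delta(\xo).
\end{equation}
For $k=0$ this follows from \eqref{type} and \eqref{below}. Assume it for some $k$, and denote the two coefficients by $\mu$ and $\lambda$. Given $x\in\Delta(\xo)$, choose $\varphi\in\Sigma(\xo)^*$ with $\|\varphi\|\le1$ and $\varphi(x)=\|x\|_\Sigma$. By \eqref{ind}, the functional $(Tu,Tu)\mapsto\varphi(u)$ is well defined on a subspace of $Y\times\Sigma(\yo)$ and is dominated there by $\mu\|y\|_Y+\lambda\|y'\|_\Sigma$. The Hahn--Banach theorem gives $f\in Y^*$ and $g\in\Sigma(\yo)^*$ with $\|f\|\le\mu$, $\|g\|\le\lambda$ and
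\[
\varphi(u)=f(Tu)+g(Tu),\qquad u\in\Delta(\xo).
\]
Proposition \ref{key} applies to $f$ with $\beta=1+\lambda\le2\lambda$, so
\[
\|x\|_\Sigma\le\frac{\mu}{2M}\|x\|_X+(2e^L+1)\lambda\|Tx\|_\Sigma\le\frac\mu2\|Tx\|_Y+e^{2L}\lambda\|Tx\|_\Sigma .
\]
This proves \eqref{ind}.

By rescaling both couples, it suffices to prove \eqref{threeineq} for $s=0$. Let $x\in\Sigma(\xo)$, $n>0$, $\rho=\omega(-n,x)+\omega(n,x)$ and $\alpha=\|Tx\|_\Sigma$. Write $Tx=b_0+b_1$ with $\|b_0\|_0+\|b_1\|_1\le2\alpha$. Then $Tx^{(n)}=y_-+y_+$, where
\[
y_-=b_0-Tx_0(-n)=Tx_1(-n)-b_1,\qquad y_+=Tx_0(n)-b_0=b_1-Tx_1(n).
\]
Using \eqref{type} with $t=e^{\pm n}$, we get $\|y_\pm\|_Y\le2D(\omega(\pm n,x)+e^n\alpha)$. By Lemma \ref{trunc}, $\|x-x^{(n)}\|_\Sigma\le2e^{-dn}\rho$, and so $\|Tx^{(n)}\|_\Sigma\le\alpha+2e^{-dn}\rho$. Now \eqref{ind} with $u=x^{(n)}$ yields
\[
\|x\|_\Sigma\le\big(2^{1-k}D^2M+4e^{2kL-dn}\big)\rho+\big(4D^2Me^n+e^{2kL}\big)\alpha .
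\]
Take $n=3kL/d$, so that $4\eps n=k/2$. The coefficient of $\rho$ is then at most $(2D^2M+4)2^{-k}$. Since $\log2>1/2$, this is at most $\frac14e^{-k/2}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{local}}]
The number $\eps$ of Lemma \ref{three} has the required order, so we may work with it. Let $\mathcal E$ be the linear space of all $x\in\Sigma(\xo)$ with $\sup_se^{-3\eps|s|}\omega(s,x)<\infty$. It contains $\xo_{\eta,\infty}$ for $|\eta-\theta|\le3\eps$.

Let $v>0$ be a function on $\mathbb R$ such that $\log v$ is $4\eps$-Lipschitz. We claim that
\begin{equation}\label{weighted}
\|v\,\omega(\cdot,x)\|_{L^q(\mathbb R)}\le2C'\|v\,\omega(\cdot,Tx)\|_{L^q(\mathbb R)},\qquad x\in\mathcal E,\ 1\le q\le\infty .
\end{equation}
If the left side is finite, multiply \eqref{threeineq} by $v(s)$, use $e^{-4\eps n}v(s)\le v(s\pm n)$, take norms and absorb the first term. In general, apply this to the weight $\min\{v(s),Re^{-4\eps|s|}\}$, for which the left side is finite, and let $R\to\infty$.

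The choice $v(s)=e^{(\theta-\eta)s}$ gives
\begin{equation}\label{apriori}
\|x\|_{\eta,q}\le2C'\|Tx\|_{\eta,q},\qquad x\in\mathcal E,\ |\eta-\theta|\le3\eps .
\end{equation}
This proves (i) and (ii). The choice $v(s)=e^{-4\eps|s|}$, $q=\infty$ gives
\[
\|x_i\|_\Sigma\le2C'\sup_se^{-4\eps|s|}\min\big\{\|Tx_i\|_{\theta,\infty},\,e^{|s|}\|Tx_i\|_\Sigma\big\},
\]
and (iv) follows.

Finally, let $T(X)=Y$. Then $\Delta(\yo)\subset T(\mathcal E)$. By \eqref{apriori}, the range of $T\colon\xo_{\theta\pm2\eps,1}\to\yo_{\theta\pm2\eps,1}$ is closed and contains the dense subspace $\Delta(\yo)$. So both these operators are onto. If $|\eta-\theta|\le\eps$, we obtain
\[
\yo_{\eta,q}\subset\yo_{\theta-2\eps,1}+\yo_{\theta+2\eps,1}\subset T(\mathcal E).
\]
By \eqref{apriori} again, $T$ maps $\xo_{\eta,q}$ onto $\yo_{\eta,q}$. This proves (iii).
\end{proof}

\section{The uniqueness of inverses on an interval of invertibility}

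Theorem \ref{local} leads to a criterion for the compatibility of two inverses. It shows that compatibility depends only on the types of the two functors.

\begin{theorem}\label{criterion}
Let $F_j$ be a functor of type $\theta_j$, where $0<\theta_0\le\theta_1<1$. Let $T\colon\xo\to\yo$, and suppose that $T\colon F_j(\xo)\to F_j(\yo)$ has an inverse $R_j$ for $j=0,1$. The following are equivalent{\rm:}
\begin{itemize}
\item[{\rm(i)}] $R_0=R_1$ on $Y_0\cap Y_1$.
\item[{\rm(ii)}] $R_0=R_1$ on $F_0(\yo)\cap F_1(\yo)$.
\item[{\rm(iii)}] $T\colon\xo_{\eta,q}\to\yo_{\eta,q}$ is invertible for all $\eta\in[\theta_0,\theta_1]$ and $q\in[1,\infty]$.
\item[{\rm(iv)}] For each $\eta\in(\theta_0,\theta_1)$, the operator $T$ is invertible for some functor of type $\eta$.
\end{itemize}
In particular, all these statements hold if $\theta_0=\theta_1$.
\end{theorem}

\begin{proof}
We may assume that $\|T\|_{\xo\to\yo}\le1$.

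(i) $\Rightarrow$ (ii). Let $y\in F_0(\yo)\cap F_1(\yo)$. By Lemma \ref{trunc}, $y-y^{(n)}$ is bounded in both spaces $\yo_{\theta_j,\infty}$ and tends to $0$ in $\Sigma(\yo)$. Theorem \ref{local}(iv) gives $R_jy^{(n)}\to R_jy$ in $\Sigma(\xo)$. Since $R_0y^{(n)}=R_1y^{(n)}$, we get $R_0y=R_1y$.

(ii) $\Rightarrow$ (iii). For $\eta=\theta_j$ apply Theorem \ref{local}(iii). By (ii), $R_0$ and $R_1$ define an operator from $(F_0(\yo),F_1(\yo))$ to $(F_0(\xo),F_1(\xo))$ which is inverse to $T$ on the sums. So \eqref{reit} settles the case $\theta_0<\eta<\theta_1$.

(iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i). Let $y\in\Delta(\yo)$. If $\theta_0=\theta_1$, then $R_0y=R_1y$ because $T$ is injective on $\xo_{\theta_0,\infty}$. Otherwise choose for each $\eta\in[\theta_0,\theta_1]$ a functor of type $\eta$ for which $T$ is invertible, taking $F_j$ at $\theta_j$. Let $x_\eta\in\xo_{\eta,\infty}$ be the corresponding solution of $Tx=y$. By Theorem \ref{local}(i), applied at each $\eta$, the map $\eta\mapsto x_\eta$ is locally constant. Hence it is constant.
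\end{proof}

The implication (iv) $\Rightarrow$ (ii) gives the global theorem.

\begin{theorem}\label{global}
Let $I\subset(0,1)$ be an interval, and for each $\theta\in I$ let $F_\theta$ be a functor of type $\theta$. If $T\colon\xo\to\yo$ and $T_\theta$ is invertible for all $\theta\in I$, then $T_{\theta_0}^{-1}=T_{\theta_1}^{-1}$ on $F_{\theta_0}(\yo)\cap F_{\theta_1}(\yo)$ for all $\theta_0,\theta_1\in I$.
\end{theorem}

We apply these results to the methods of \cite{CKMR}. A pseudolattice $\mathcal X$ assigns to each Banach space $B$ a Banach space $\mathcal X(B)$ of sequences $\{b_n\}_{n\in\mathbb Z}\subset B$. We need two of its axioms: the norm dominates $\sup_n\|b_n\|$, and an operator $U$ acts coordinatewise with norm at most $C\|U\|$. It is translation invariant if the shifts are isometries. For a couple $\bx=(\mathcal X_0,\mathcal X_1)$ and $s\in\mathbb C$ with $1<|s|<e$, the space $\bo_{\bx,s}$ has the norm
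\[
\|b\|=\inf\Big\{\max_j\|\{e^{jn}b_n\}\|_{\mathcal X_j(B_j)};\ b=\sum_ns^nb_n,\ b_n\in\Delta(\bo)\Big\}.
\]
As in \cite{AKM}, these are understood to be interpolation functors, which excludes the trivial case $(\mathbb C,\mathbb C)_{\bx,s}=\{0\}$.

Let $\Omega$ be the set of $s$ for which $T_s\colon\xo_{\bx,s}\to\yo_{\bx,s}$ is invertible. For translation invariant $\bx$, \cite[Theorem 3.1]{AKM} shows that each $s\in\Omega$ is the centre of a disc contained in $\Omega$ on which $\|T_{s'}^{-1}\|\le2\|T_s^{-1}\|$.

\begin{corollary}\label{pseudo}
Let $\bx$ be a couple of translation invariant pseudolattices. If $s$ and $s'$ lie in the same component of $\Omega$, then $T_s^{-1}=T_{s'}^{-1}$ on $\yo_{\bx,s}\cap\yo_{\bx,s'}$. In particular, the family $\{(\,\cdot\,)_{\bx,e^\theta}\}$ is stable.
\end{corollary}

\begin{proof}
We check that $(\,\cdot\,)_{\bx,s}$ is of type $\theta=\log|s|$. On the one hand,
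\[
K(t,b)\le\|b\|\sum_n|s|^n\min\{1,te^{-n}\}\le Ct^\theta\|b\|.
\]
On the other hand, fix a representation $1=\sum_ns^nc_n$ in $(\mathbb C,\mathbb C)_{\bx,s}$. For $b\in\Delta(\bo)$ and $k\in\mathbb Z$, the sequence $b_n=s^{-k}c_{n-k}b$ represents $b$ and gives $\|b\|\le Ce^{-k\theta}J(e^k,b)$. Hence $\bo_{\theta,1}\hookrightarrow\bo_{\bx,s}$.

The function $\log|z|$ maps a component of $\Omega$ onto an interval, so condition (iv) of Theorem \ref{criterion} holds.
\end{proof}

Applying Theorem \ref{local} to multiples of $T-\lambda I$, we obtain the following.

\begin{corollary}\label{spectrum}
Let $F$ be a functor of type $\theta$ and let $T\colon\xo\to\xo$. Then
\[
\sigma(T,\xo_{\theta,q})\subset\sigma(T,F(\xo)),\qquad1\le q\le\infty,
\]
and the same inclusion holds for the approximate point spectra.
\end{corollary}

\begin{remark}
The interpolation property \eqref{int} is essential. Let $X_j=Y_j=\ell_1(\{e^{n(\theta-j)}\})$ over $\mathbb Z$, so that $\xo_{\theta,q}=\ell_q$, and let $Tx=\{x_n-x_{n-1}\}$. Let $X_\pm$ consist of all $x$ with $Tx\in\ell_1$ and $x_n\to0$ as $n\to\pm\infty$. Both spaces lie between $\xo_{\theta,1}$ and $\xo_{\theta,\infty}$, and both operators $T\colon X_\pm\to\yo_{\theta,1}$ are invertible. Their inverses differ at every unit vector.
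\end{remark}

\section{Sharpness of the neighbourhood}

We now show that the dependence of $\eps$ on $M$ in Theorem \ref{local} is optimal. In this section $C$ denotes constants depending only on $\theta$.

\begin{theorem}\label{sharp}
Let $0<\theta<1$, $e\le a\le m$ and $m^2\ge2/\theta$. Put $\eta_*=\theta-(m^2\log a)^{-1}$. There exist a functor $F$ of type $\theta$ and an operator $T\colon\xo\to\yo$ of norm $1$ such that{\rm:}
\begin{itemize}
\item[{\rm(i)}] \eqref{type} and \eqref{int} hold with $D=1$, and \eqref{exp} holds with $D=a$, for all couples.
\item[{\rm(ii)}] $T\colon F(\xo)\to F(\yo)$ has an inverse of norm at most $Cm$.
\item[{\rm(iii)}] $T$ is not injective on $\xo_{\eta_*,\infty}$.
\item[{\rm(iv)}] For $0<\eta<\eta_*$, the operator $T\colon\xo_{\eta,1}\to\yo_{\eta,1}$ is invertible, and its inverse does not agree on $Y_0\cap Y_1$ with the inverse in {\rm(ii)}.
\end{itemize}
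\end{theorem}

The choice $a=m$ shows that the order $(M^2\log M)^{-1}$ is optimal for functors of type $\theta$. The choice $a=e$ shows that $M^{-2}$ is optimal for functors of exponent $\theta$.

\begin{proof}
\emph{The couple $\xo$.} Let $Z=\ell_1(\mathbb Z)\oplus c_0(\mathbb Z)$, with elements $x=(x',x'')$ and norm $\|x'\|_{\ell_1}+\|x''\|_{\ell_\infty}$. Write $|x_n|=|x_n'|+|x_n''|$. Let $\Lambda^\zeta$ multiply $x_n'$ and $x_n''$ by $a^{n\zeta}$. Let $X_j=\Lambda^{j-\theta}Z$, with $\|x\|_j=\|\Lambda^{\theta-j}x\|_Z$. Then
\[
a^{n\theta}|x_n|\le K(a^n,x),\qquad K(t,x)\le\sum_n\min\{1,ta^{-n}\}a^{n\theta}|x_n|.
\]
Hence, with $C_\eta$ depending only on $\eta\in(0,1)$,
\begin{equation}\label{seq}
\begin{gathered}
\sup_na^{n(\theta-\eta)}|x_n|\le\|x\|_{\eta,\infty}\le C_\eta\sup_na^{n(\theta-\eta)}|x_n|,\\
\|x\|_{\eta,1}\le C_\eta\sum_na^{n(\theta-\eta)}|x_n|.
\end{gathered}
\end{equation}
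We equip $Z$ with the equivalent norm
\[
\|x\|_*=\max\{\|x\|_{\theta,\infty},\,m^{-1}\|x\|_Z\}.
\]
H\"older's inequality gives $\|u\|_*\le\|u\|_0^{1-\theta}\|u\|_1^\theta$ on $\Delta(\xo)$. If $V\colon\xo\to\xo$ and $x$ is finitely supported, then
\begin{equation}\label{star}
\|Vx\|_*\le\|V\|_{\xo\to\xo}\|x\|_* .
\end{equation}
For $\|\cdot\|_{\theta,\infty}$ this estimate is clear. For $\|\cdot\|_Z$ it is the three lines theorem applied to $\zeta\mapsto\Lambda^{\theta-\zeta}V\Lambda^{\zeta-\theta}x$. The shift $(Sx)_n=x_{n-1}$ satisfies $\|S^px\|_j=a^{p(\theta-j)}\|x\|_j$ and is an isometry for $\|\cdot\|_*$.

\emph{The functor.} For a couple $\bo$, call $b\in\Delta(\bo)$ an \emph{atom} in either of two cases:
\begin{itemize}
\item[(A)] $\|b\|_0^{1-\theta}\|b\|_1^\theta\le1$;
\item[(B)] $b=Ux$, where $\|U\|_{\xo\to\bo}\le1$, $x$ is finitely supported and $\|x\|_*\le1$.
\end{itemize}
Every atom satisfies $\|b\|_{\theta,\infty}\le1$. Let $F(\bo)$ consist of all sums $\sum_i\lambda_ib_i$ with atoms $b_i$ and $\sum_i|\lambda_i|<\infty$, normed by the infimum of $\sum_i|\lambda_i|$. Contractions of couples map atoms to atoms. So $F$ is a functor of type $\theta$ satisfying \eqref{type} and \eqref{int} with $D=1$.

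It suffices to check \eqref{exp} on atoms, and case (A) is clear. In case (B), let $V$ be an operator from $\bo$ to another couple with $\|V\|_j<\mu_j$. Choose $p\in\mathbb Z$ with $a^p\le\mu_1/\mu_0<a^{p+1}$. Then $VUx=(VUS^p)(S^{-p}x)$ and $\|VUS^p\|_j\le a\mu_0^{1-\theta}\mu_1^\theta$. This proves (i). Since finitely supported sequences are dense in $Z$, we also have $Z\subset F(\xo)$ with $\|x\|_{F(\xo)}\le\|x\|_*$.

\emph{The operator.} Let $\xi_n=e^{-n/m^2}=a^{n(\eta_*-\theta)}$ and $z=(m^{-1}\xi,\xi)$. Let $z_n^-$ and $z_n^+$ be the restrictions of $\xi_n^{-1}z$ to the indices less than $n$ and at least $n$, respectively. For a finitely supported scalar sequence $c$, put $\tilde c=(m^{-1}c,c)$. Then
\[
\sum_nc_nz_n^-=\sum_{i<0}\xi_iS^i\tilde c,\qquad\sum_nc_nz_n^+=\sum_{i\ge0}\xi_iS^i\tilde c .
\]
Since $\theta/2\le\eta_*<\theta$ and $a\ge e$, summing geometric series gives
\begin{equation}\label{tails}
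\Big\|\sum_nc_nz_n^-\Big\|_0\le C\|\tilde c\|_0,\qquad\Big\|\sum_nc_nz_n^+\Big\|_1\le C\|\tilde c\|_1 .
\end{equation}
In particular, $z\in\Sigma(\xo)$. Moreover $\|z_n^+\|_Z\le m^{-1}(1+m^2)+1\le3m$, so by \eqref{seq}
\begin{equation}\label{zplus}
\|z_n^+\|_*\le C .
\end{equation}
The element $z$ lies in neither $X_0$ nor $X_1$, and $z\in\xo_{\eta,\infty}$ if and only if $\eta=\eta_*$.

Let $T$ be the quotient map of $\Sigma(\xo)$ onto $\Sigma(\xo)/\mathbb Cz$. Let $Y_j=T(X_j)$, normed so that $T\colon X_j\to Y_j$ is an isometry. Then (iii) holds. Also, $T$ is injective on $F(\xo)\subset\xo_{\theta,\infty}$, and on $\xo_{\eta,1}$ for $\eta\ne\eta_*$. To prove (ii), it remains to write every atom of $\yo$ as $Tu$ with $u\in Z$ and $\|u\|_*\le Cm$.

\emph{Atoms of the form {\rm(A)}.} Let $y\in\Delta(\yo)$, $n\in\mathbb Z$ and $\rho=a^{-n\theta}J(a^n,y)$. We have $y=Tu_0=Tu_1$ with $\|u_j\|_j\le\rho a^{n(\theta-j)}$, and $u_0-u_1=\lambda(z_n^-+z_n^+)$ for some scalar $\lambda$. The $n$-th coordinate of the second component shows that $|\lambda|\le2\rho$. By \eqref{tails}, the element
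\begin{equation}\label{lift}
u=u_0-\lambda z_n^-=u_1+\lambda z_n^+
\end{equation}
satisfies $a^{-n\theta}J(a^n,u)\le C\rho$. Hence $\|u_1\|_*\le C\rho$ by \eqref{zplus}. If $y$ is an atom of the form (A), we can choose $n$ so that $\rho\le a\le m$.

\emph{Atoms of the form {\rm(B)}.} Let $\|U\|_{\xo\to\yo}\le1$. Then $U=TV_j$ on $X_j$, where $V_j$ is a contraction of $X_j$. On $\Delta(\xo)$ the difference $V_0-V_1$ takes values in $\mathbb Cz$. So there are scalars $\psi_n'$, $\psi_n''$ such that, for finitely supported $x$,
\[
(V_0-V_1)x=\sum_nc_n(z_n^-+z_n^+),\qquad c_n=\psi_n'x_n'+\psi_n''x_n'' .
\]
The contractions $\Lambda^{\theta-j}V_j\Lambda^{j-\theta}$ of $Z$ have the same diagonal $2\times2$ blocks as $V_j$. Comparing second components, we get $|\psi_n'|,|\psi_n''|\le2$. Comparing first components, we see that $m^{-1}\psi''$ is the difference of the diagonals of two contractions from $c_0$ to $\ell_1$. Averaging over changes of signs shows that each such diagonal has $\ell_1$-norm at most $1$. Thus $\sum_n|\psi_n''|\le2m$. These bounds give
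\begin{equation}\label{cbound}
\|\tilde c\|_j\le4\|x\|_j,\qquad\sum_n|c_n|\le2\|x'\|_{\ell_1}+2m\|x''\|_{\ell_\infty}\le4m\|x\|_* .
\end{equation}
Define
\[
Vx=V_0x-\sum_nc_nz_n^-=V_1x+\sum_nc_nz_n^+ .
\]
By \eqref{tails} and \eqref{cbound}, $\|Vx\|_j\le C\|x\|_j$. Finitely supported sequences are dense in $X_0$, $X_1$ and $\Delta(\xo)$, so $V$ extends to an operator $\xo\to\xo$ of norm at most $C$. Now \eqref{star}, \eqref{zplus} and \eqref{cbound} yield $\|V_1x\|_*\le Cm\|x\|_*$. Since $Ux=TV_1x$, (ii) is proved.

\emph{Proof of {\rm(iv)}.} Let $0<\eta<\eta_*$, and let $C''$ denote constants depending on $\theta$, $\eta$, $a$ and $m$. By \eqref{seq},
\[
\|z_n^-\|_{\eta,1}\le2C_\eta a^{n(\theta-\eta)}\sum_{i<0}a^{i(\eta_*-\eta)}=C''a^{n(\theta-\eta)} .
\]
So \eqref{lift} shows that each $y\in\Delta(\yo)$ equals $Tu_0$ with $\|u_0\|_{\eta,1}\le C''a^{-n\eta}J(a^n,y)$ for all $n$. By the description of $\yo_{\eta,1}$ recalled in Section 2, $T$ maps $\xo_{\eta,1}$ onto $\yo_{\eta,1}$, and hence is invertible there. At the point $Tz_0^+=-Tz_0^-\in Y_0\cap Y_1$ this inverse takes the value $-z_0^-$, while the inverse in (ii) takes the value $z_0^+$. The two values differ by $z\ne0$.
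\end{proof}

\end{document}
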